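# A short proof of Vasselli's induction theorem for compact group bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vasselli extended a theorem of Doplicher and Roberts to fibred actions of compact group bundles. Such an action is induced from the stabilizer of any section of the spectrum of the centre. Under either of two further hypotheses, minimality of the relative commutant passes to the inducing system. We give a short proof of the full theorem from one selection lemma and elementary topology. It uses no averaging, tensor products or Hilbert modules. We also show that the further hypotheses cannot be omitted, even for the group $\mathbb Z/3$.

## 1. The theorem

Let $W$ be a compact Hausdorff space. A *$C(W)$-algebra* is a unital C\*-algebra $D$ with a unital homomorphism from $C(W)$ into its centre. For closed $L\subseteq W$, let $D|_L$ be the quotient of $D$ by the closed ideal generated by the functions vanishing on $L$. The *fibre* at $w$ is $D_w=D|_{\{w\}}$, and $d(w)$ is the image of $d$ in it. Thus $D|_L$ is a $C(L)$-algebra with fibres $D_w$, $w\in L$. The bundle $\widehat D=\bigsqcup_wD_w$ is topologized by the tubes
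$$\{\xi\in D_w:\ w\in U,\ \|\xi-d(w)\|<\varepsilon\},\qquad U\subseteq W\text{ open},\ d\in D,\ \varepsilon>0 .$$
When the base is the space $X$ below, we write $d_x$ for $d(x)$.

A *compact group bundle* is a continuous surjection $p:\mathcal G\to X$ of compact Hausdorff spaces whose fibres $G_x$ are topological groups. A *fibred action* $\alpha$ on a $C(X)$-algebra $B$ is a family of actions of $G_x$ on $B_x$ such that $(g,\sigma)\mapsto\alpha_g\sigma$ is continuous from $\mathcal G\times_X\widehat B$ to $\widehat B$. Put
$$A=B^\alpha=\{b:\ \alpha_gb_x=b_x\text{ for all }x\in X,\ g\in G_x\},\qquad Z=A'\cap A,\qquad \mathcal C=B'\cap B=C(\Omega).$$
As in [V, §6], we assume throughout that $\mathcal C\cap A=C(X)$. This gives a surjection $q:\Omega\to X$, with fibres $\Omega_x$. The algebra $B$ is also a $C(\Omega)$-algebra, and $B_x=B|_{\Omega_x}$.

Fix a continuous section $s:X\to\Omega$ of $q$ and put $F=B|_{s(X)}$. This is a $C(X)$-algebra with fibres $F_x=B_{s(x)}$. Let $\eta:B\to F$ and $\eta_x:B_x\to F_x$ be the quotient maps. In formulas involving $g\in\mathcal G$, the letter $x$ means $p(g)$.

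**Theorem.** *Suppose that $p$ is open. Then $\omega g=\omega\circ\alpha_g$ defines a right action of $G_x$ on $\Omega_x$. The stabilizers $H_x$ of the points $s(x)$ form a compact group subbundle $\mathcal H\subseteq\mathcal G$, and $\beta_h\eta_x=\eta_x\alpha_h$ defines a fibred action $\beta$ of $\mathcal H$ on $F$. Moreover:*

1. *The map $\pi:\mathcal G\to\Omega$, $\pi(g)=s(x)g$, induces a $C(X)$-isomorphism $\mathcal C\cong C(\mathcal H\backslash\mathcal G)$. The algebra $\mathcal C$ is a continuous bundle over $X$ with fibres $C(H_x\backslash G_x)$.*

2. *$\eta$ is injective on $A$, and $\eta(A)=F^\beta$.*

3. *Suppose that $A'\cap B$ equals $\mathcal C\vee Z$, the C\*-algebra generated by $\mathcal C$ and $Z$. Suppose also that (a) $\pi$ has a continuous section near each point of $\Omega$, or (b) $\mathcal H\to X$ is open. Then $\eta(A)'\cap F=\eta(Z)\cong Z$.*

4. *The formula $Tb(g)=\eta_x(\alpha_gb_x)$ defines a $C(X)$-isomorphism from $B$ onto*
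$$\operatorname{Ind}F=\{\Phi:\mathcal G\to\widehat F\text{ continuous}:\ \Phi(g)\in F_x,\ \ \Phi(hg)=\beta_h\Phi(g)\text{ for }h\in H_x\},$$
*and $T$ carries $\alpha$ to right translation.*

### This contains Vasselli's statement

Parts 1–3 are [V, Theorem 6.1], and part 4 is [V, Proposition 6.4]. The only difference is that where we assume $\mathcal G\to X$ or $\mathcal H\to X$ to be open, Vasselli assumes that the bundle has a left or right invariant positive $C(X)$-functional.

For $\mathcal G$, this is a map $\varphi:C(\mathcal G)\to C(X)$ with $\varphi(u)(x)=\varphi_x(u|_{G_x})$, where each $\varphi_x$ is a positive invariant functional. The $\varphi_x$ are understood to be nonzero: [V, §4] treats them as states, and otherwise the zero map would qualify.

Such a functional forces openness. Since $G_x$ is covered by finitely many translates of any nonempty open subset, $\varphi_x$ is faithful. Hence, for $u\ge0$,
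$$p(\{u>0\})=\{\varphi(u)>0\}.$$
The right side is open, and the sets $\{u>0\}$ form a base of $\mathcal G$. The same argument applies to $\mathcal H$.

## 2. Previous work and what is new

Doplicher and Roberts [DR] proved the case in which $X$ is a point and $Z=\mathbb C$. For a single locally compact group, Echterhoff [E] showed that a system is induced from a closed subgroup $H$ exactly when its primitive ideal space maps continuously and equivariantly to $G/H$. Wagner [Wa] has recently given criteria for a free action of a compact group to be induced. These last two results concern part 4 for one group, and not the relative commutant.

The only earlier proof of the full theorem that I know is Vasselli's. What is new here is a simpler proof, with the following replacements.

| | Proof in [V] | Proof below |
|---|---|---|
| Transitivity on $\Omega_x$ | An invariant mean, built from a $C(X)$-tensor product | The orbit space is Hausdorff |
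| Continuity of the bundle $\mathcal C$ | A Hilbert module, GNS representations and a criterion of Blanchard | One line, from openness of $p$ |
| Parts 2 and 4 | Two injectivity computations and a density argument in $C(\mathcal G)\otimes_XF$ | An explicit inverse of $T$ |
| Part 3 | Two global lifting constructions: equivariant maps into $\mathcal H$ for (a), and Tietze extension in a C\*-bundle followed by Haar integration for (b) | One lemma for both cases, applied at one point at a time |

The main observation for part 3 is that no global lift is needed. By part 2, it suffices to show that elements of $\eta(A)'\cap F$ are $\beta$-fixed, and this is a pointwise question. The same lemma shows that $\alpha$ preserves $\mathcal C$ fibrewise, which [V] asserts without proof.

The definitions of $F$, $\mathcal H$ and $T$ come from [DR] and [V]. Viewing an induced algebra as the sections of a bundle over the coset space is classical. The lemma is proved by Michael's method of successive approximation [M]. General selection theorems for Banach bundles are in [G, Proposition 15.13] and [L, Theorem 2.9], but we prove what we need directly. For topological group bundles, openness is known to be equivalent to the existence of a Haar system [R, Lemma 1.3], so I claim no real gain in generality from using it.

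Section 5 adds a counterexample to [V, Theorem 6.2], which asserts that (a) and (b) can be dropped for actions of compact Lie groups.

## 3. A lemma on commutants

The only result on $C(W)$-algebras that we quote is the following basic one [Wi, Proposition C.10].

**(F1)** For $d\in D$, the function $w\mapsto\|d(w)\|$ is upper semicontinuous, and its supremum is $\|d\|$.

It has two standard consequences.

**(F2)** A net $\xi_i\in D_{w_i}$ converges to $d(w)$ if and only if $w_i\to w$ and $\|\xi_i-d(w_i)\|\to0$.

Necessity follows by taking tubes around $d$. Sufficiency follows from (F1) and the inequality $\|\xi_i-d'(w_i)\|\le\|\xi_i-d(w_i)\|+\|(d-d')(w_i)\|$, for $d'\in D$.

**(F3)** The continuous sections of $\widehat D$ are exactly the maps $w\mapsto d(w)$ with $d\in D$.

Indeed, by (F2) these maps are continuous, and any continuous section is locally within $\varepsilon$ of one of them. A partition of unity makes the approximation global, and by (F1) the approximants converge in $D$ as $\varepsilon\to0$.

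Say that a subset $Y\subseteq\widehat D$ *projects openly* if the image of $Y\cap V$ in $W$ is open for every open $V\subseteq\widehat D$. For example, if a continuous map $\psi:N\to\widehat D$ covers an open map $r:N\to W$, then $\psi(N)$ projects openly, because the image in question is $r(\psi^{-1}V)$.

**Lemma.** *Let $S\subseteq D$, and let $Y\subseteq\widehat D$ project openly. Suppose that $Y_w=Y\cap D_w$ commutes with $S(w)$ for every $w$. Then for each $y_0\in Y_{w_0}$ there is $d\in S'\cap D$ with $d(w_0)=y_0$.*

*Proof.* Let $K_w$ be the linear span of $Y_w$, taken to be $\{0\}$ if $Y_w$ is empty. For $d\in D$ put $\rho_d(w)=\operatorname{dist}(d(w),K_w)$.

The function $\rho_d$ is upper semicontinuous. If $\rho_d(w)<r$, choose scalars $t_i$, elements $d_i\in D$ with $d_i(w)\in Y_w$, and $\varepsilon>0$ such that
$$\Big\|\Big(d-\sum_{i=1}^n t_id_i\Big)(v)\Big\|+\varepsilon\sum_{i=1}^n|t_i|<r$$
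holds at $v=w$. For $v$ near $w$ the inequality persists, by (F1). Since $Y$ projects openly, for $v$ near $w$ the set $Y_v$ also contains a point within $\varepsilon$ of each $d_i(v)$. Hence $\rho_d(v)<r$.

Now replace $K_{w_0}$ by $\{y_0\}$. This can only raise $\rho_d$ at one point, so $\rho_d$ stays upper semicontinuous. Each $K_w$ is still convex.

Suppose $\rho_d<r$ everywhere. For each $w$, the definition of the quotient norm gives $e\in D$ with $\|e\|<r$ and $(d+e)(w)\in K_w$. Then $\rho_{d+e}<r/2$ near $w$. Cover $W$ by finitely many such neighbourhoods, with elements $e_j$ and a subordinate partition of unity $u_j$. Put $d'=d+\sum_ju_je_j$. By (F1) and convexity,
$$\|d'-d\|\le r,\qquad \rho_{d'}<r/2\ \text{ everywhere}.$$

Start from $d=0$ and $r=\|y_0\|+1$, and iterate. We obtain a Cauchy sequence whose limit $d$ has $d(w)\in\overline{K_w}$ for all $w$. Thus $d(w_0)=y_0$. Also $d$ commutes with $S$ in every fibre, hence in $D$ by (F1). ∎

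## 4. Proof of the theorem

Let $E=\bigsqcup_{\omega\in\Omega}B_\omega$ be the bundle of $B$ over $\Omega$. We keep $\widehat B$ for the bundle over $X$. Comparing tubes shows that $\widehat F$ is the subspace $E|_{s(X)}$.

No fibre $B_\omega$ is zero. Indeed, by (F1) the set $\{\omega:\|1(\omega)\|<1\}$ is open, and any function supported in it is zero in $B$, so the set is empty. Hence the image of $\mathcal C$ in $B_x$ is $C(\Omega_x)$.

### Step 1. The action on $\Omega$

For $c\in\mathcal C$, the continuous map $g\mapsto\alpha_gc_x$ covers the open map $p$, and its values are central in their fibres. By the Lemma, with $W=X$ and $S=D=B$, each $\alpha_gc_x$ lies in the image of $\mathcal C$. So $G_x$ acts on $C(\Omega_x)$, and therefore on $\Omega_x$.

This action is jointly continuous on $\Omega\times_X\mathcal G$. Let $(\omega,g)\to(\omega_0,g_0)$ and $c\in\mathcal C$. Put $x_0=p(g_0)$, and choose $c'\in\mathcal C$ with $c'_{x_0}=\alpha_{g_0}c_{x_0}$. By continuity of $\alpha$ and (F2),
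$$|c(\omega g)-c'(\omega)|\le\|\alpha_gc_x-c'_x\|\to0 .$$
Hence $c(\omega g)\to c'(\omega_0)=c(\omega_0g_0)$.

### Step 2. Part 1

The orbit relation $\{(\omega,\omega g)\}\subseteq\Omega\times\Omega$ is compact. So the orbit space is compact Hausdorff, and invariant continuous functions separate orbits. These functions lie in $\mathcal C\cap A=C(X)$. The orbits are therefore exactly the fibres $\Omega_x$.

It follows that $\pi$ is a continuous surjection of compact Hausdorff spaces, and hence a quotient map. Its fibres are the cosets $H_xg$, and $\mathcal H=\pi^{-1}(s(X))$ is compact. Thus $\Omega\cong\mathcal H\backslash\mathcal G$ over $X$, and $\Omega_x\cong H_x\backslash G_x$.

For $c\in\mathcal C$ and real $r$, the set $\{x:\|c_x\|>r\}=p(\{|c\circ\pi|>r\})$ is open. With (F1), this shows that $x\mapsto\|c_x\|$ is continuous.

### Step 3. Transport between fibres

The automorphism $\alpha_g$ of $B_x$ carries the functions on $\Omega_x$ vanishing at $\pi(g)$ onto those vanishing at $s(x)$. So $\alpha_g^{-1}$ induces an isomorphism $\theta_g:F_x\to B_{\pi(g)}$, characterized by
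$$\theta_g\,\eta_x(\alpha_g\sigma)=\sigma(\pi(g)),\qquad\sigma\in B_x.\tag{1}$$
For $h\in H_x$, the automorphism of $F_x$ induced by $\alpha_h$ is $\beta_h=\theta_h^{-1}$, and $\theta_{hg}=\theta_g\theta_h$.

Consider a net of pairs $(g,\xi)$ with $\xi\in F_x$ and $g\to g_0\in G_{x_0}$. Let $\xi_0\in F_{x_0}$. We claim that
$$\xi\to\xi_0\ \text{ in }\widehat F\quad\Longleftrightarrow\quad\theta_g\xi\to\theta_{g_0}\xi_0\ \text{ in }E.\tag{2}$$
Choose $b,b'\in B$ with $b(\pi(g_0))=\theta_{g_0}\xi_0$ and $b'_{x_0}=\alpha_{g_0}b_{x_0}$. By (1), we have $\eta(b')_{x_0}=\xi_0$ and
$$\|\theta_g\xi-b(\pi(g))\|=\|\xi-\eta_x(\alpha_gb_x)\|.$$
The right side differs from $\|\xi-\eta(b')_x\|$ by at most $\|\alpha_gb_x-b'_x\|$, which tends to $0$. Now (F2) gives (2).

For $g\in\mathcal H$, the implication from right to left says that $\beta$ is continuous. So $\beta$ is a fibred action.

### Step 4. Parts 4 and 2

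By (2), the formula $\Psi(g)=\theta_g\Phi(g)$ gives a bijection between continuous maps $\Phi:\mathcal G\to\widehat F$ covering $p$ and continuous maps $\Psi:\mathcal G\to E$ covering $\pi$. Since
$$\Psi(hg)=\theta_g\beta_h^{-1}\Phi(hg),$$
we have $\Phi\in\operatorname{Ind}F$ exactly when $\Psi$ is constant on the fibres of $\pi$.

As $\pi$ is a quotient map, this happens exactly when $\Psi$ descends to a continuous section of $E$. By (F3), that means $\Psi(g)=b(\pi(g))$ for a unique $b\in B$. By (1), this equation says $\Phi=Tb$. So $T$ is a bijection onto $\operatorname{Ind}F$. It preserves the pointwise \*-algebra operations and is $C(X)$-linear.

On the fibre $B_x$, the map $T$ is given by $T_x\sigma(g)=\eta_x(\alpha_g\sigma)$. It is injective by (1) and (F1), and
$$T_x(\alpha_k\sigma)(g)=T_x\sigma(gk),\qquad g,k\in G_x .$$
This proves part 4.

It also shows that $b\in A$ if and only if $Tb$ is constant on each $G_x$. Evaluating at the identity, the constant is $\eta(b)_x$. On the other hand, for $f\in F$ the map $g\mapsto f_x$ lies in $\operatorname{Ind}F$ if and only if $f\in F^\beta$. Since $T$ is bijective, $\eta$ maps $A$ bijectively onto $F^\beta$. This proves part 2.

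### Step 5. Part 3

Let $f\in\eta(A)'\cap F$, and put $\psi(g)=\theta_gf_x\in B_{\pi(g)}$. The map $\psi$ is continuous by (2). For $a\in A$, equation (1) gives $a(\pi(g))=\theta_g\eta(a)_x$, so $\psi(g)$ commutes with $A(\pi(g))$.

Fix $x_0\in X$. There is a set $Y\subseteq\psi(\mathcal G)$ that projects openly to $\Omega$ and meets the fibre over $s(x_0)$.

- In case (a), take $Y=\psi(\gamma(U))$, where $\gamma$ is a continuous section of $\pi$ on an open set $U\ni s(x_0)$. The map $\psi\circ\gamma$ covers the open inclusion $U\to\Omega$.

- In case (b), take $Y=\psi(\mathcal G)$. Let $V\subseteq E$ be open, and let $O\subseteq\Omega$ be the image of $Y\cap V$. Since $\psi(hg)=\theta_g\psi(h)$, the set $\pi^{-1}(O)$ is the image of
$$\{(h,g)\in\mathcal H\times_X\mathcal G:\ \theta_g\psi(h)\in V\}$$
under the second projection. The displayed set is open by (2). The second projection is open by (b), because it sends a basic open set $U_1\times_XU_2$ to $U_2\cap p^{-1}(p(U_1))$. As $\pi$ is a quotient map, $O$ is open.

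Apply the Lemma with $W=\Omega$, $D=B$ and $S=A$. We obtain $b\in A'\cap B$ and $h\in H_{x_0}$ with
$$\eta(b)_{x_0}=\psi(h)=\beta_h^{-1}f_{x_0}.$$
For $c\in\mathcal C$ we have $\eta(c)=\eta(c\circ s\circ q)\in\eta(Z)$. Since $b\in\mathcal C\vee Z$, it follows that $\eta(b)\in\eta(Z)\subseteq F^\beta$. Therefore $f_{x_0}=\beta_h\eta(b)_{x_0}=\eta(b)_{x_0}$, which is $H_{x_0}$-fixed.

As $x_0$ was arbitrary, $f\in F^\beta=\eta(A)$. So $f$ lies in the centre of $\eta(A)$, which is $\eta(Z)\cong Z$ by part 2. The inclusion $\eta(Z)\subseteq\eta(A)'\cap F$ is immediate. ∎

## 5. The extra hypothesis in part 3 is needed

An ordinary action of a compact group $G$ gives a fibred action of the open bundle $X\times G$. So parts 1, 2 and 4 always apply to it.

For compact Lie groups, [V, Theorem 6.2] asserts more. It says that if $A'\cap B=\mathcal C\vee Z$ and $q$ has a section, then there is a $C(X)$-epimorphism $\eta_1:B\to F_1$, injective on $A$, such that
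$$\eta_1(A)'\cap F_1=\eta_1(Z),\qquad\eta_1(A)=F_1^{\beta}\tag{3}$$
for a fibred action $\beta$ of a compact subbundle of $X\times G$. This is deduced from case (a) by means of [V, Lemma 2.5], which claims that local sections of $\pi$ always exist in this setting. Both claims fail in the following example.

Let $G=\mathbb Z/3$ and $R=\{f\in C([0,1],M_2):f(0)\text{ is diagonal}\}$. Let $G$ act by cyclic shift on
$$B=\{(f_j)_{j\in\mathbb Z/3}\in R^3:\ f_j(0)=\operatorname{diag}(\lambda_j,\lambda_{j+1})\text{ for some }(\lambda_j)\in\mathbb C^3\}.$$
Then $A=\{(f,f,f):f(0)\in\mathbb C1\}$. The components of an element of $A'\cap B$ are scalar at every $t>0$, hence also at $0$. Thus $A'\cap B=\mathcal C=C(\Omega)$, where $\Omega$ consists of three copies of $[0,1]$ joined at $0$. Also $Z=C(X)$ with $X=[0,1]$.

The sections of $q$ are the three legs. Let $s$ be leg $0$. The map $\pi$ glues three disjoint intervals at their endpoints. It has no continuous section on a connected neighbourhood of the vertex, so [V, Lemma 2.5] fails.

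The map $(f_j)\mapsto(f_0,\lambda_2)$ has kernel $\{(0,f_1,f_2):f_1(0)=f_2(0)=0\}$. This is the closed ideal generated by the functions vanishing on leg $0$. Hence
$$F=R\oplus\mathbb C,\qquad\eta(A)=\{(f,\lambda):f(0)=\lambda1\}.$$
The central projection $(0,1)$ is not in $\eta(A)$. So the conclusion of part 3 fails.

**Proposition.** *In this example no choice of $\eta_1$, $F_1$ and $\beta$ as above satisfies (3).*

*Proof.* The first equation in (3) gives $\eta_1(\mathcal C)\subseteq\eta_1(Z)\cong C(X)$. So $\eta_1|_{\mathcal C}$ is evaluation along a section of $q$, which by symmetry we may take to be $s$. Then $F_1=F/N$ for a closed ideal $N$ with $N\cap\eta(A)=0$.

If $(f,\lambda)\in N$, multiplying by the coordinate function $t$ gives $(tf,0)\in N\cap\eta(A)$, so $f=0$. Also $N\ne0$, since $F$ itself violates the first equation. Hence $N=0\oplus\mathbb C$, $F_1=R$ and $\eta_1(A)=\{f\in R:f(0)\in\mathbb C1\}$.

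For $t>0$, the algebra $\eta_1(A)$ maps onto the fibre $R_t=M_2$, so $\beta$ is trivial there. On $R_0=\mathbb C^2$, every action of a subgroup of $\mathbb Z/3$ is trivial. Thus $F_1^\beta=R\ne\eta_1(A)$, contradicting the second equation. ∎

By the Theorem, [V, Theorem 6.2] becomes true, for every compact group, once (a) or (b) is added to its hypotheses.

## References

- **[DR]** S. Doplicher and J. E. Roberts, *A remark on compact automorphism groups of C\*-algebras*, J. Funct. Anal. 66 (1986), 67–72.
- **[E]** S. Echterhoff, *On induced covariant systems*, Proc. Amer. Math. Soc. 108 (1990), 703–706.
- **[G]** G. Gierz, *Bundles of Topological Vector Spaces and Their Duality*, Lecture Notes in Math. 955, Springer, 1982.
- **[L]** A. J. Lazar, *A selection theorem for Banach bundles and applications*, arXiv:1603.06198.
- **[M]** E. Michael, *Continuous selections. I*, Ann. of Math. 63 (1956), 361–382.
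- **[R]** J. Renault, *The ideal structure of groupoid crossed product C\*-algebras*, J. Operator Theory 25 (1991), 3–36.
- **[V]** E. Vasselli, *Some remarks on group bundles and C\*-dynamical systems*, arXiv:math/0301124. Numbering refers to the arXiv text.
- **[Wa]** S. Wagner, *Reduction of structure groups for noncommutative principal bundles*, arXiv:2610.26590.
- **[Wi]** D. P. Williams, *Crossed Products of C\*-Algebras*, Math. Surveys Monogr. 134, Amer. Math. Soc., 2007.
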